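\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{deff}{Definition}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{thm}[deff]{Theorem}
\newtheorem{cor}[deff]{Corollary}
\newtheorem{conj}[deff]{Conjecture}
\newtheorem{ques}[deff]{Question}
\newtheorem{prob}[deff]{Problem}
\newcommand{\Lk}{{\rm Lk}\,}
\newcommand{\vol}{{\rm vol}}
\newcommand{\HH}{{\mathbb H}^3}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cT}{{\cal T}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\done}{\hfill$\Box$\bigskip}

\title{Connected Sums and Minimal $f$-Vectors\\ of $3$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2008, Lutz, Sulanke, and Swartz conjectured that Walkup's invariant $\Gamma(M)$, the least value of $g_2=f_1-4f_0+10$ on triangulations of a $3$-manifold $M$, is additive under connected sums. We disprove this conjecture: for hyperbolic $M$, the difference $2\Gamma(M)-\Gamma(M\#M)$ can be arbitrarily large. The same manifolds have different minimal $f$-vectors, which settles a second problem of these authors. We also show that Matveev's complexity satisfies $c(M)\leq\Gamma(M)$ for every $3$-manifold, and that this bound is asymptotically sharp. The main tool is a stability theorem: for our examples, every triangulation with nearly the least number of tetrahedra agrees almost everywhere with one explicit triangulation.
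\end{abstract}

\section{Introduction}

Throughout, $3$-manifolds are closed and connected, and triangulations are simplicial complexes. The face vector of a triangulated $3$-manifold has the form $f=(f_0,f_1,2f_1-2f_0,f_1-f_0)$, and we set
\begin{equation}
g_2=f_1-4f_0+10=f_3-3f_0+10 .
\end{equation}
Walkup \cite{Walkup} proved that $g_2\geq 0$. The minimum $\Gamma(M)$ of $g_2$ over all triangulations of $M$ is therefore a topological invariant, and it gives the lower boundary of the set of $f$-vectors of $M$. It equals $0$ for $S^3$ and $17$ for ${\mathbb R}{\bf P}^3$ \cite{Walkup}, and $10j$ for a connected sum of $j$ sphere bundles over the circle \cite{LSS,NS}.

If two triangulations are glued along a tetrahedron, then their $g_2$-values add. Lutz, Sulanke, and Swartz expected that there is no better way to triangulate a connected sum.

\begin{conj}{\rm (Lutz, Sulanke, and Swartz \cite[Conj.~11]{LSS})}\label{conj:add}
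For all $3$-manifolds $M_1$ and $M_2$, we have $\Gamma(M_1\#\pm M_2)=\Gamma(M_1)+\Gamma(M_2)$.
\end{conj}

This is consistent with their computer searches, and the analogous statement holds for Matveev's complexity $c(M)$ \cite{Matveev}. Our main result is that the conjecture is false.

\begin{thm}\label{thm:sum}
For every $C$ there is an orientable hyperbolic $3$-manifold $M$ with
$$\Gamma(M\#M)\leq 2\,\Gamma(M)-C.$$
\end{thm}

The manifold ${\mathbb R}{\bf P}^3\#\,{\mathbb R}{\bf P}^3$ has more than one minimal $g$-vector \cite{LSS}; see also \cite{GS}. It was left open in \cite[Sec.~6]{LSS} whether any manifold of dimension at least three has more than one componentwise minimal $f$-vector.

\begin{thm}\label{thm:fvec}
There are infinitely many hyperbolic $3$-manifolds for which no vertex-minimal triangulation minimizes $f_1$, $f_2$, or $f_3$. Each of them has at least two different minimal $f$-vectors.
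\end{thm}

The invariants $\Gamma(M)$ and $c(M)$ of irreducible manifolds were compared in \cite[Sec.~7]{LSS} up to constant factors, and their exact relationship was posed as a problem. We find the best constant in one direction. Let $v_3=1.0149\ldots$ be the volume of the regular ideal tetrahedron.

\begin{thm}\label{thm:complexity}
Every $3$-manifold satisfies $c(M)\leq\Gamma(M)$. Moreover, there are hyperbolic $3$-manifolds $M$ with $V=\vol(M)/v_3$ arbitrarily large and
$$V\leq c(M)\leq\Gamma(M)\leq V+O(\sqrt V\log V).$$
\end{thm}

The saving in Theorem~\ref{thm:sum} comes from gluing two copies of a triangulation along the boundary of a large ball. The result is a simplicial complex if the ball is an induced subcomplex. The difficulty is to find such a ball in a triangulation that attains $\Gamma(M)$. The small triangulations listed in \cite{LSS} contain most of the possible edges, and a priori this could be so for all manifolds.

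In Section~\ref{sec:complexity} we bound $c(M)$ by $g_2$, with an extra term that controls the number of vertices. Section~\ref{sec:polyhedra} estimates the volume of a family of right-angled polyhedra. From these we build, in Section~\ref{sec:examples}, manifolds $M_k$ with explicit triangulations that nearly attain the volume bound. Section~\ref{sec:stability} contains the stability theorem for triangulations of $M_k$, and in Section~\ref{sec:sums} we deduce Theorems~\ref{thm:sum}--\ref{thm:complexity}.

\section{Face Numbers and Matveev Complexity}\label{sec:complexity}

The \emph{degree} $\deg(e)$ of an edge is the number of tetrahedra that contain it. Two tetrahedra are \emph{adjacent} if they share a triangle; this defines the \emph{dual graph}.

Recall that $c(M)$ is the least number of true vertices of an almost simple spine of $M$. The minimum does not change if we allow spines of $M$ with finitely many balls removed \cite[Sec.~2.1]{Matveev}. For orientable hyperbolic $M$,
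\begin{equation}\label{eq:volc}
\vol(M)\leq v_3\,c(M);
\end{equation}
see \cite[Prop.~2.8]{MPV}.

In this section we also need \emph{loose triangulations}. These are decompositions of $M$ into tetrahedra, glued along their faces, such that each tetrahedron has four distinct vertices. Multiple edges are allowed, and the vertices of $\Lk v$ correspond to the edges at $v$.

\begin{deff}
A set $Z$ of edges of a loose triangulation is \emph{admissible} if it can be built from the empty set by the following steps:
\begin{itemize}
\item[{\rm (A)}] Add an edge whose endpoints are not connected by a path in $Z$.
\item[{\rm (B)}] Add the third edge of a triangle that has two edges in $Z$.
\end{itemize}
\end{deff}

\begin{lem}\label{lem:spine}
If $Z$ is admissible, then $c(M)$ is at most the number of tetrahedra without an edge in $Z$.
\end{lem}

\pf The dual $2$-skeleton is a spine of $M$ with one ball removed around each vertex. Whenever an edge is added to $Z$, remove its dual $2$-cell. In step (A) this merges two different balls. In step (B) it is an elementary collapse, in which the $1$-cell dual to the triangle is removed as well. We end with an almost simple spine of a punctured $M$. Its true vertices are dual to the tetrahedra without an edge in $Z$.\done

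The count in the next proof is modeled on Barnette's proof of the lower bound theorem for facets \cite{Barnette}.

\begin{lem}\label{lem:count}
Let $L$ be a loose triangulation of $M$ all of whose vertex links are simplicial complexes. Suppose that deleting the vertices of a tetrahedron $\sigma_0$ from the graph of $L$ leaves $r$ components. Then
$$c(M)\leq f_3(L)-3f_0(L)+7+3r.$$
\end{lem}

\pf Since the dual graph is connected, we can list the vertices, starting with those of $\sigma_0$, so that each further vertex lies in a tetrahedron with three earlier ones. We \emph{process} the vertices outside $\sigma_0$ in the reverse order. Along the way we build an admissible set $Z$ of edges between processed vertices, with the same components as the graph induced on these vertices.

Let $v$ be the next vertex. Then $\Lk v$ has a triangle of unprocessed vertices. Do the following for each component $\Theta$ of processed vertices that is adjacent to $v$. Choose a component $Y$ of the part of $\Lk v$ that lies in $\Theta$. Some, but not all, triangles of $\Lk v$ meet $Y$. So there is a triangle $sab$ with $s\in Y$ such that the other triangle on $ab$ misses $Y$. The vertices $a$ and $b$ are unprocessed, for otherwise they would belong to $Y$. Let $Y'\subseteq Y$ consist of the vertices that can be reached from $s$ along edges of $Z$ within $\Lk v$. Add $vs$ to $Z$ by step (A), and then the edges from $v$ to the rest of $Y'$ by steps (B).

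The mod $2$ boundary of the set of triangles of $\Lk v$ that meet $Y'$ contains $ab$. Hence it contains a cycle through $ab$, of length at least three because $\Lk v$ is simplicial. Take $ab$ and the two edges next to it in this cycle. Each of them has an unprocessed endpoint and lies in a triangle of $\Lk v$ with exactly one vertex in $Y'$. By the definition of $Y'$, these three triangles have no edge in $Z$. Their joins with $v$ are thus three tetrahedra that now have an edge in $Z$ and had none before $v$ was processed. Different components $\Theta$ give different tetrahedra.

Altogether, step (A) is used $f_0(L)-4-r$ times, and each use accounts for three tetrahedra. Finally, add the six edges of $\sigma_0$. This accounts for five more tetrahedra, namely $\sigma_0$ and its four neighbors. Lemma~\ref{lem:spine} now gives the bound.\done

\begin{cor}\label{cor:cGamma}
For every $3$-manifold, $c(M)\leq\Gamma(M)$.
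\end{cor}

\pf In a simplicial complex, the connected space $M\setminus\sigma_0$ retracts onto the subcomplex induced on the vertices outside $\sigma_0$. So $r=1$.\done

A triangulation $K\neq\partial\Delta^4$ of $M$ is \emph{$g_2$-irreducible} if $g_2(K)=\Gamma(M)$ and $K$ has no missing facet. Every irreducible $M\neq S^3$ has such a triangulation \cite[Sec.~5]{LSS}. We use two of its properties.

\begin{thm}{\rm (Walkup \cite[10.1, 10.4]{Walkup})}\label{thm:walkup}
In a $g_2$-irreducible triangulation, every edge has degree at least $4$, and every $3$-cycle in a vertex link bounds a triangle of that link.
\end{thm}

\begin{prop}\label{prop:vertices}
There is an absolute constant $C$ such that every $g_2$-irreducible triangulation $K$ of a $3$-manifold $M$ satisfies
$$\frac{f_0(K)}{\log f_0(K)}\leq C\,\bigl(g_2(K)-c(M)+1\bigr).$$
\end{prop}

\pf Take a maximal matching in the graph of $K$. If it has at most $f_0/10$ edges, then the unmatched vertices form an independent set of size at least $4f_0/5$. Choose one edge at each of these vertices. The chosen edges form a forest, and no two of them lie in a common tetrahedron. By Lemma~\ref{lem:spine}, $c(M)\leq f_3-16f_0/5\leq g_2-f_0/5$, and we are done.

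Otherwise there are $d\geq 4$ and a matching $\mu$ with $|\mu|\geq f_0/(10\log_2f_0)$ whose edges have degrees in $[d,2d)$. Two edges of $\mu$ \emph{conflict} if
\begin{itemize}
\item[(i)] one of them has an endpoint in the link of the other, or
\item[(ii)] both lie in the link of some vertex and are joined by an edge of that link.
\end{itemize}
There are at most $\sum_{e\in\mu}\deg(e)$ conflicts of type (i). By planarity, a vertex link that contains $p$ edges of $\mu$ gives at most $3p$ conflicts of type (ii), and the numbers $p$ add up to $\sum_{e\in\mu}\deg(e)$. So the conflict graph has average degree at most $16d$. It has an independent set $\nu$ with $|\nu|\geq|\mu|/(16d+1)$, and
$$\sum_{e\in\nu}(\deg(e)-3)\geq\frac{d-3}{16d+1}\,|\mu|\geq\frac{|\mu|}{65}.$$

Contract the edges of $\nu$, keeping multiple edges. By (i), their closed stars are balls without common triangles, and each of these balls is flattened to a disc. We obtain a loose triangulation $L$ of $M$ with $|\nu|$ fewer vertices and $\sum_{e\in\nu}\deg(e)$ fewer tetrahedra.

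The links of $L$ are simplicial. Indeed, the link of a vertex not covered by $\nu$ is changed by contracting an induced matching, by (ii). As all its $3$-cycles bound triangles, no double edges arise. If $uv\in\nu$, then by (i) no other edge of $\nu$ lies in $\Lk u$ or $\Lk v$. The new link is the union of two discs from these links, glued along the cycle $\Lk(uv)$, and this cycle has no chords in them by Theorem~\ref{thm:walkup}.

A tetrahedron $\sigma_0$ of $L$ comes from at most eight vertices of $K$, which span at most $56$ triangles. Deleting the corresponding edges from the dual graph of $K$ leaves at most $57$ components. So $r\leq 57$, and Lemma~\ref{lem:count} yields $c(M)\leq g_2(K)+168-|\mu|/65$.\done

\section{Right-Angled Polyhedra of Large Volume}\label{sec:polyhedra}

Our model is the tiling ${\cal C}$ of $\HH$ by regular ideal cubes, six around each edge. Color its vertices \emph{even} and \emph{odd} so that adjacent vertices get different colors. Cutting off the odd corners of every cube divides it into five regular ideal tetrahedra. This gives a tetrahedral tiling $\cT^0$, and cutting off the even corners gives a second one, $\cT^1$. In particular, a cube has volume $5v_3$.

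Place an even vertex of ${\cal C}$ at $\infty$ in the upper half-space model. Its neighbors then form the unit triangular lattice ${\mathbb L}\subset{\mathbb C}$. The edge from $\infty$ to $u\in{\mathbb L}$ is crossed by a mid-plane of the cubes, namely the hemisphere of radius $1/\sqrt2$ centered at $u$. These hemispheres bound a right-angled polyhedron with infinitely many hexagonal faces. We approximate it by compact polyhedra.

Let $T=T_k$ be the boundary of the icosahedron with each triangle divided into $k^2$ equilateral triangles. It has $m=10k^2+2$ vertices and $2m-4$ triangles. Twelve vertices have degree $5$, and all others have degree $6$. From now on $k$ is large, and implied constants do not depend on $k$. Up to scaling, $T$ is a fixed surface, and so it has the following two standard properties.
\begin{itemize}
\item[(T1)] A set of $s$ triangles, at most half of all, has $\Omega(\sqrt s)$ boundary edges.
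\item[(T2)] For every function $h$ on the vertices,
$$(\max h-\min h)^2=O(\log m)\sum_{vw\in T}(h_v-h_w)^2 .$$
\end{itemize}
Here (T1) is the isoperimetric inequality. For (T2), compare the averages of $h$ over consecutive dyadic annuli around a vertex by the Poincar\'e inequality, and then apply Cauchy--Schwarz.

Every $3$-cycle of $T$ bounds a triangle, and every $4$-cycle has a chord. By Andreev's theorem \cite{Andreev}, $T$ is therefore dual to a compact right-angled polyhedron $P\subset\HH$, with one face $F_v$ for each vertex $v$ of $T$. The plane of a face bounds a half-space away from $P$, and we call its boundary at infinity the \emph{disc} of the face. Adjacent faces have orthogonal discs, and non-adjacent faces have disjoint closed discs. The following is a version of the ring lemma of Rodin and Sullivan \cite{RS}.

\begin{lem}\label{lem:ring}
The faces of $P$ have diameter $O(1)$.
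\end{lem}

\pf Let $F$ and $F'$ be non-adjacent faces whose planes have distance $\ell$. Normalize their discs to be $\{|z|<1\}$ and $\{|z|>e^{\ell}\}$. Since $F$ is compact, the unit circle is covered by the discs of the at most six neighbors of $F$. The disc of a common neighbor of $F$ and $F'$ is bounded by a line through $0$. Two such lines cross and so are orthogonal. Hence the common neighbors cover at most three quarters of the circle. Any other neighbor has a disc inside $\{|z|\leq e^\ell\}$ and orthogonal to the unit circle. Its radius is at most $\sinh\ell$, so it covers an arc of length at most $2\sinh\ell$. Thus $12\sinh\ell\geq\pi/2$, and $\ell\geq\ell_0$ for an absolute constant $\ell_0>0$.

It follows that every face contains the perpendicular strip of width $\ell_0$ over each of its sides. A face has area at most $\pi$, so its sides have length at most $\pi/\sinh\ell_0$.\done

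Atkinson \cite{Atkinson} proved that a compact right-angled polyhedron has volume less than $5v_3/8$ per vertex, and that this constant is best possible. We need to know that $P$ misses the bound by very little.

\begin{prop}\label{prop:volume}
We have $\vol(P)\geq\frac58v_3(2m-4)-O(\log m)$.
\end{prop}

\pf Fix a vertex $w_0$ of $T$. Put the endpoint of the outward normal ray from an interior point of $F_{w_0}$ at $\infty$. This point lies in the disc of $F_{w_0}$ and outside all other discs. The plane of $F_v$ is now a hemisphere, with center $c_v$ and radius $a_v=e^{h_v}$. The face $F_{w_0}$ bounds $P$ from above, and the other faces bound it from below. Hence $\vol(P)$ is the total volume of the vertical chimneys over the faces $F_v$, $v\neq w_0$, minus that of the chimney over $F_{w_0}$. The latter is at most $4v_3$.

Call a vertex of $T$ \emph{inner} if its distance from $w_0$ is at least $2$, and a triangle \emph{inner} if its vertices are. Let $v$ be inner. If two spheres are orthogonal, then the top of one lies outside the other. So the top of the hemisphere of $v$ lies in $F_v$, and in the same way each edge of $F_v$ contains the top of its semicircle. This has three consequences.

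First, by Lemma~\ref{lem:ring}, $|h_v-h_w|=O(1)$ for adjacent inner vertices.

Second, $F_v$ projects to a convex polygon around $c_v$ whose sides are perpendicular to the segments $c_vc_w$, $w\in\Lk v$. For a triangle $\delta=vwx$ of $T$, let $\theta_{\delta,v}$ be the angle at $c_v$ of the Euclidean triangle $c_vc_wc_x$. Then $\sum_{\delta\ni v}\theta_{\delta,v}=2\pi$.

Third, the segments $c_vc_w$ cut the chimney over $F_v$ into one piece for each $\delta\ni v$. The three pieces of an inner triangle $\delta=vwx$ form the region above $c_vc_wc_x$ and above the three hemispheres. Its volume $V_\delta$ is a smooth symmetric function of $h_v,h_w,h_x$ that depends only on their differences. For equal radii the region is one eighth of a cube of ${\cal C}$, and by symmetry this is a critical point. Therefore
$$V_\delta\geq\tfrac58v_3-O(E_\delta),\qquad E_\delta=(h_v-h_w)^2+(h_w-h_x)^2+(h_x-h_v)^2 .$$
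All but $O(1)$ triangles are inner. It remains to show that $E=\sum E_\delta$, summed over the inner triangles, is $O(\log m)$.

The side of $c_vc_wc_x$ opposite to $c_v$ has length $(a_w^2+a_x^2)^{1/2}$. So smaller radii have larger angles. As the ratios of the radii are bounded, the law of sines gives $(\theta_{\delta,v}-\theta_{\delta,w})(h_w-h_v)=\Omega((h_v-h_w)^2)$. Adding the three inequalities for $\delta$, we get
$$\sum_{v\in\delta}\bigl(\tfrac\pi3-\theta_{\delta,v}\bigr)h_v=\Omega(E_\delta).$$
Hence $E=O(\sum_v\kappa_vh_v)$, where $\kappa_v$ is the sum of $\frac\pi3-\theta_{\delta,v}$ over the inner triangles $\delta\ni v$. The numbers $\kappa_v$ are bounded and add up to $0$. They vanish unless $v$ has degree $5$ or lies within distance $2$ of $w_0$. So $E$ is at most a constant times the oscillation of $h$ on the inner vertices. Redefine $h$ at the other vertices to be its value at some vertex at distance $2$ from $w_0$, and apply (T2). This gives $E^2=O((E+1)\log m)$, as required.\done

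\section{Examples of Triangulations}\label{sec:examples}

A \emph{tile} is a regular ideal tetrahedron in $\HH$, and a \emph{tiling} is the set of tiles obtained from one tile by repeated reflections in faces. Let $r_u$, $u\in{\mathbb L}$, be the reflections in the hemispheres of Section~\ref{sec:polyhedra}, and let $G_\infty$ be the right-angled Coxeter group they generate. We first find a finite set of elements that singles out $\cT^0$ and $\cT^1$.

\begin{lem}\label{lem:rigid}
For every $d$ there is a finite set $\Sigma\subset G_\infty$ such that the only tilings invariant under $\Sigma$ are $\cT^0$ and $\cT^1$. It consists of elements of the commutator subgroup and of two products $s_1,s_2$ of four reflections $r_u$ each, where the eight points $u$ have mutual distances at least $d$.
\end{lem}

\pf Words of even length preserve $\cT^0$ and $\cT^1$. Let $N$ be the commutator subgroup of $G_\infty$. For non-adjacent $u,u'$ the element $(r_ur_{u'})^2\in N$ is a translation along a geodesic. Choose two such elements $\alpha,\beta$ whose axes have no common endpoint.

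Only finitely many tilings $g\cT^0$ are invariant under $\alpha$ and $\beta$. To see this, place disjoint horoballs at the vertices of $g\cT^0$. The axis of $\alpha$ is contained in none of them, so it passes within a bounded distance of the center of a tile. Using powers of $\alpha$ and symmetries of $\cT^0$, we may thus take $g$ from a fixed compact set. Then $g^{-1}\alpha g$ and $g^{-1}\beta g$ range over a finite subset of the discrete symmetry group of $\cT^0$. They determine $g$ up to the centralizer of $\langle\alpha,\beta\rangle$, which is finite.

It follows that the set ${\cal S}$ of $N$-invariant tilings is finite, and that it is the set of $\Sigma_0$-invariant tilings for some finite $\Sigma_0\subset N$. Both $G_\infty$ and the translations of ${\mathbb L}$ normalize $N$, so they permute ${\cal S}$. For some $q\geq 1$ the translations in $q{\mathbb L}$ act trivially, and then the action of $r_u$ on ${\cal S}$ depends only on $u$ modulo $q{\mathbb L}$. Fix a triangle $u_0u_1u_2$ of ${\mathbb L}$. For $i=1,2$ let $s_i=r_ar_br_xr_y$, with $a\equiv u_0$, $b\equiv u_i$, $x\equiv y$ modulo $q{\mathbb L}$ and all eight points far apart. Put $\Sigma=\Sigma_0\cup\{s_1,s_2\}$.

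A $\Sigma$-invariant tiling $\cT$ is invariant under $N$ and under $r_{u_0}r_{u_1}$ and $r_{u_0}r_{u_2}$. The last two generate the group $H\cong\ZZ_2^2$ of half-turns about the three axes of the cube over $u_0u_1u_2$. The axis of the half-turn $r_{u_i}r_{u_j}$ is also the axis of $(r_ur_{u'})^2\in N$, where $u,u'$ are the common neighbors of $u_i$ and $u_j$. In a discrete group its endpoints cannot be parabolic fixed points, so they are not vertices of $\cT$. Thus $H$ acts freely on the vertices of the smallest cell of $\cT$ that contains the center of the cube. This cell must be a tile whose three half-turn axes are the axes of the cube. There are just two such tiles, the two inscribed in the cube. So $\cT$ is $\cT^0$ or $\cT^1$.\done

Fix an integer $\rho\geq3$, and take $\Sigma$ from Lemma~\ref{lem:rigid} with $d=10\rho$. Implied constants may depend on $\rho$ from now on. A ball in $T$ is \emph{flat} if it is isomorphic to the ball of the same radius in ${\mathbb L}$. We label the vertices of $T$ by elements of a group $A=\ZZ_2\times\ZZ_2^{j}$. An element of $A$ is \emph{even} or \emph{odd} according to its first coordinate, and the \emph{sum} of a set or word of vertices is the sum of their labels.

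\begin{lem}\label{lem:labels}
There are a group $A$ of order $n=\Theta(m)$, an injective labeling $\lambda$ of the vertices of $T$ by odd elements of $A$, and a triangulated $3$-ball $Q$ with boundary $T$ and without interior vertices, such that the following hold.
\begin{itemize}
\item[{\rm (L1)}] The pairs of vertices that have distance at most $2\rho$ in $T$ or are interior edges of $Q$ all have different sums.
\item[{\rm (L2)}] Each even $z\neq0$ has the form $\lambda(u)+\lambda(u')$ for $\Omega(m)$ vertices $u$. Each odd $z$ has the form $\lambda(u)+\lambda(w)+\lambda(w')$, with $ww'$ an edge of $T$, for $\Omega(m)$ vertices $u$.
\item[{\rm (L3)}] There is a ball $\Pi\subset{\mathbb L}$, independent of $k$, that contains all letters of the words in $\Sigma$. Every vertex of $T$ is within distance $O(1)$ of a flat copy of $\Pi$ in which all these words have sum $0$.
\item[{\rm (L4)}] Some subgroup $A'$ of index $16$ in the group of even elements contains the sum of no interior edge of $Q$.
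\end{itemize}
\end{lem}

\pf In ${\mathbb L}$ \emph{mark} the eight letters of $s_1$ and $s_2$, one extra vertex, and both ends of one extra edge, with these ten cells at mutual distances at least $10\rho$. Let $\Pi$ be a ball that contains the $10\rho$-neighborhoods of the marked vertices and all letters of $\Sigma$. Choose a maximal family of disjoint flat copies of $\Pi$ in $T$, and mark their vertices accordingly. There are $\Theta(m)$ copies, and every vertex is within distance $O(1)$ of one.

We first construct $Q$. In a triangulated $2$-sphere with at least five vertices, every vertex $v$ has a neighbor $u$ that lies on no chord of the cycle $\Lk v$, because the chords do not cross. Contracting $v$ onto $u$ then gives a triangulated $2$-sphere, in which the star of $v$ is replaced by a fan at $u$. Reduce $T$ to the boundary of a tetrahedron in this way. Begin with the marked vertices, and contract the first end of a marked edge onto a common neighbor of its two ends. After that, always remove a vertex of degree at most $5$. Now start from the solid tetrahedron and undo the contractions, each time attaching the cone from $v$ over its fan. This produces $Q$. No interior edge of $Q$ has a marked endpoint. In the reverse order of removal, each vertex is joined to at most five earlier vertices by interior edges.

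Let ${\cal H}$ be the graph of the pairs in (L1). We shall label some marked vertices first, and then all other vertices in the reverse order of removal. In this order each vertex has at most $b$ earlier neighbors in ${\cal H}$, where $b$ depends only on $\rho$. Let $n$ be the least power of $2$ with $n\geq3(1+b^2)m$, and fix any subgroup $A'$ of index $16$ in the even group. Write the even group as $A_1\oplus A_2\oplus A_3$ with $|A_1|=|A_2|=J$. Here $J$ is a constant so large that $n/J$ is at most the number of copies of $\Pi$. Then $|A_3|=\Omega(m)$.

Fix an odd element $e$. Use the elements of $e+(A_1\oplus A_3)$ and $e+(A_2\oplus A_3)$ as labels of extra vertices. Give new labels to the ends of some extra edges so that each nonzero element of $A_2\oplus A_3$ occurs once as their sum. This ensures (L2). In each copy of $\Pi$, give new labels with sum $0$ to the four letters of $s_1$, and likewise for $s_2$. These choices are possible since fewer than $m$ of the $n/2$ odd elements are ever in use. Products of commutators have sum $0$ automatically, so (L3) holds. Among the vertices labeled so far, the only edges of ${\cal H}$ are extra edges, and their sums are different.

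Label the remaining vertices one at a time. Injectivity excludes at most $m$ values, condition (L1) at most $b\cdot bm$ values, and (L4) at most $5n/32$ values. This is less than $n/2$ in total, so an odd label is always available.\done

We now use the classical coloring construction of manifolds from a right-angled polyhedron; cf.\ \cite{DJ,Vesnin}. The group $G$ generated by the reflections $r_u$ in the faces of $P$ maps to $A$ by $r_u\mapsto\lambda(u)$, and this map is onto by (L2). Three distinct odd elements are linearly independent, so the kernel is torsion-free. It consists of words of even length. Hence
$$M=M_k=\HH/\ker\lambda$$
is an orientable hyperbolic $3$-manifold made of $n$ copies of $P$. The odd elements of $A$ act on it by orientation-reversing isometries.

Dual to the copies of $P$ is a decomposition of $M$ into cubes with vertex set $A$. Its cubes are the cosets of $\langle\lambda(u),\lambda(u'),\lambda(u'')\rangle$ for the triangles $uu'u''$ of $T$. Cut off the odd corners of every cube to obtain a decomposition $X=X^0$ into tetrahedra. Cutting off the even corners gives $X^1$, which is the image of $X^0$ under any odd element of $A$.

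\begin{prop}\label{prop:X}
The complex $X$ is a triangulation of $M$ with $n$ vertices and
\begin{equation}\label{eq:waste}
f_3(X)=\tfrac58\,n(2m-4)\leq\vol(M)/v_3+O(n\log m).
\end{equation}
Any two vertices of $X$ have at least $\gamma m$ common neighbors, where $\gamma>0$ does not depend on $k$.
\end{prop}

\pf The link of an odd vertex $x$ is $T$, via $u\mapsto x+\lambda(u)$. The link of an even vertex is $T$ with each triangle divided into four. The edges of $X$ join $a$ to $a+\lambda(u)$ and, for even $a$ and $ww'\in T$, they join $a$ to $a+\lambda(w)+\lambda(w')$. By injectivity of $\lambda$ and (L1), there are no multiple edges. As all links are simplicial, $X$ is a simplicial complex. The bound (\ref{eq:waste}) follows from Proposition~\ref{prop:volume}, and the last statement from (L2).\done

\section{Stability of Small Triangulations}\label{sec:stability}

By (\ref{eq:waste}), the triangulation $X$ has almost the least possible number of tetrahedra. We show that it is essentially the only such triangulation.

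\begin{thm}\label{thm:stability}
Let $K$ be a triangulation of $M_k$ with
$$f_3(K)\leq f_3(X)+O(n\log^2m).$$
Then $X$ has a subcomplex $X'$ with all but $o(nm)$ of its tetrahedra that is isomorphic to a subcomplex of $K$. In particular, $f_0(K)\geq(1-o(1))\,n$.
\end{thm}

The proof uses the straightening of Gromov and Thurston \cite[Ch.~6]{Thurston}. That nearly optimal cycles consist of nearly regular simplices arranged by reflections is a familiar principle; see Jungreis \cite{Jungreis} and Francaviglia, Frigerio, and Martelli \cite{FFM}. Here we also have to identify the tiling and the vertices.

Put $W=n\log^2m$. Let $L$ be one of $K$, $X^0$, $X^1$, and let $\widetilde L$ be its lift to $\HH$. Replace each tetrahedron of $\widetilde L$ by the geodesic tetrahedron with the same vertices. For $X^0$ and $X^1$ we take as vertices the $G$-orbit of an interior point of $P$. We use the following facts; see \cite[Sec.~3]{FFM}.
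\begin{itemize}
\item The straightened tetrahedra of $L$ cover $M$, and their signed volumes add up to $\vol(M)$.
\item A geodesic tetrahedron has volume at most $v_3$. If the volumes of a sequence tend to $v_3$, then after suitable isometries the vertices converge to those of a tile.
\end{itemize}

Call a tetrahedron of $\widetilde L$ \emph{$\eta$-good} if its signed volume exceeds $v_3-\eta$ and the part of it that is covered by other tetrahedra of $\widetilde L$ has volume less than $\eta$. Call it \emph{$(R,\eta)$-good} if all tetrahedra within distance $R$ in the dual graph are $\eta$-good. For $X^0$ and $X^1$ we require in addition that the corresponding triangle of $T$ has distance more than $R$ from the vertices of degree $5$. These notions descend to $L$.

We have $v_3f_3(L)-\vol(M)=O(W)$. This quantity is the sum of the differences between $v_3$ and the signed volumes. If $\omega(p)\geq1$ is the number of straightened tetrahedra covering $p\in M$, then it also bounds $\int(\omega-1)$, and so
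\begin{equation}\label{eq:overlap}
\int_{\{\omega\geq2\}}\omega=O(W).
\end{equation}
Hence, for fixed $R$ and $\eta$, all but $O(W)$ tetrahedra of $L$ are $(R,\eta)$-good.

\begin{lem}\label{lem:limit}
Consider a sequence of manifolds $M_{k_j}$ with triangulations $K_j$, and let $R_j\to\infty$ and $\eta_j\to0$. Let $\tau_j\in\widetilde X^0$ and $\sigma_j\in\widetilde K_j$ be $(R_j,\eta_j)$-good tetrahedra whose incenters have bounded distance. After applying isometries and passing to a subsequence, $\widetilde X^0$ and $\widetilde X^1$ converge around $\tau_j$ to $\cT^0$ and $\cT^1$, and $\widetilde K_j$ converges around $\sigma_j$ to one of $\cT^0$ and $\cT^1$.
\end{lem}

\pf Two adjacent $\eta_j$-good tetrahedra lie on opposite sides of their common triangle. So if one of them converges to a tile, then the other converges to the reflected tile.

Around the triangle that corresponds to $\tau_j$, the complex $T$ is flat on a radius that tends to infinity, and it contains a copy of $\Pi$ as in (L3) at bounded distance. Identify this flat region with a region of ${\mathbb L}$, extending the identification of $\Pi$. The reflections belonging to the two regions generate isomorphic Coxeter groups. This identifies larger and larger neighborhoods of $\tau_j$ in $\widetilde X^0$ combinatorially with neighborhoods of a tile $\Delta\in\cT^0$, and likewise for the cubes. There are finitely many possibilities for $\Delta$, so we may assume that it is fixed and that $\tau_j\to\Delta$. By the first paragraph, every vertex of $\widetilde X^0$ near $\tau_j$ converges to the corresponding vertex of ${\cal C}$. This proves the claim for $\widetilde X^0$ and $\widetilde X^1$.

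By (L3), each $s\in\Sigma$ corresponds to a conjugate of a word with sum $0$, that is, to a deck transformation $g_j$ of $M_{k_j}$. It maps $\tau_j$ to the tetrahedron that corresponds to $s\Delta$. Hence $g_j\to s$.

We may assume that $\sigma_j$ converges to a tile $\Delta'$. Then $\widetilde K_j$ converges around $\sigma_j$ to the tiling $\cT$ generated by $\Delta'$. The tile $s\Delta'$ overlaps some tile of $\cT$ in positive volume, and the latter is a limit of $\eta_j$-good tetrahedra $\sigma'_j\in\widetilde K_j$. So $g_j\sigma_j$ and $\sigma_j'$ overlap in a volume that is bounded away from $0$. Both belong to $\widetilde K_j$, which forces $g_j\sigma_j=\sigma'_j$ for large $j$. Thus $s\Delta'\in\cT$, and $s$ preserves $\cT$. By Lemma~\ref{lem:rigid}, $\cT$ is $\cT^0$ or $\cT^1$.\done

\noindent\textbf{Proof of Theorem~\ref{thm:stability}:}
We first match tetrahedra and then vertices.

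\medskip
\emph{Step 1: Choice of constants.}
Two geodesic tetrahedra are \emph{$\varepsilon$-close} if the vertices of both lie within Euclidean distance $\varepsilon$ of the four vertices of one tile, in the ball model centered at that tile. This gives a bijection between their vertices. Fix $\varepsilon>0$ so small that:
\begin{itemize}
\item[(a)] For $\varepsilon$-close tetrahedra the bijection is unique, and their incenters have distance less than $1$.
\item[(b)] Two tetrahedra that are $\varepsilon$-close to the same tetrahedron overlap in volume more than $1/2$.
\item[(c)] If a tile of $\cT^0$ is $2\varepsilon$-close to a tile of $\cT^0$ or $\cT^1$, then the two are equal and the bijection is the identity.
\end{itemize}
The \emph{core} of a tetrahedron is its part within distance $d_0$ of the incenter. Fix $d_0$ so that the core of a tile has volume more than $0.9\,v_3$.

There are $R$ and $\eta<1/2$, independent of $k$ and $K$, such that cores of $\eta$-good tetrahedra have volume more than $0.8\,v_3$ and the following hold for all $(R,\eta)$-good $\tau\in\widetilde X^0$ and $\sigma\in\widetilde K$.
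\begin{itemize}
\item[(d)] If the cores of $\tau$ and $\sigma$ meet, then $\sigma$ is $\varepsilon$-close to a tetrahedron of $\widetilde X^0$ or $\widetilde X^1$.
\item[(e)] If $\tau$ and $\sigma$ are $\varepsilon$-close, then so are their neighbors across corresponding triangles, and the two bijections agree on these triangles.
\end{itemize}
Indeed, apply Lemma~\ref{lem:limit} to a sequence of counterexamples. This gives (d) at once. In (e), the limits of $\tau$ and $\sigma$ are equal by (c), and hence so are the limits of their neighbors. From now on \emph{good} means $(R,\eta)$-good.

\medskip
\emph{Step 2: Matching tetrahedra.}
Let $U$ be the set of good tetrahedra $\tau$ of $X$ that have a lift $\varepsilon$-close to a lift of a good tetrahedron of $K$, and call the latter $\varphi(\tau)$. By (b), $\varphi$ is well defined and injective. By (b) and (e), it maps adjacent tetrahedra of $U$ to adjacent tetrahedra, with compatible vertex bijections. If $\tau\in U$ has a neighbor outside $U$, then by (e) this neighbor or the corresponding neighbor of $\varphi(\tau)$ is not good. So only $O(W)$ triangles of $X$ separate $U$ from its complement.

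By (\ref{eq:overlap}), the cores of the good tetrahedra of $X$ cover at least three quarters of the volume of $M$, and the same holds for $K$. Thus at least $\vol(M)/(2v_3)$ good tetrahedra of $K$ satisfy the hypothesis of (d). By (b), they are close to different tetrahedra of $X^0$ or $X^1$, and all but $O(W)$ of these are good. An isometry of $M$ exchanges $X^0$ and $X^1$, so we may assume that
\begin{equation}\label{eq:U}
|U|\geq f_3(X)/5 .
\end{equation}

\emph{Step 3: Matching vertices.}
For a vertex $x$ of $X$, view the tetrahedra at $x$ as the triangles of $\Lk x$. Cut $\Lk x$ into pieces along the $b_x$ edges that separate $U$ from its complement. Then $\sum_xb_x=O(W)$. Call $x$ \emph{typical} if $b_x\leq m^{1/4}$; all but $o(n)$ vertices are typical. Property (T1) holds for both kinds of links. So for typical $x$, the pieces with at most half of the triangles contain only $O(b_x^2)=O(\sqrt m)$ triangles in total. All other triangles form a single \emph{large piece}, which is contained in $U$ or disjoint from $U$.

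A tetrahedron of $X$ is \emph{sound} if each of its vertices is typical and has this tetrahedron in its large piece. An edge is \emph{sound} if all tetrahedra around it are. All but $o(nm)$ tetrahedra and edges are sound. A vertex is \emph{fine} if it is typical and lies on at most $\gamma m/3$ edges that are not sound. All but $o(n)$ vertices are fine. By Proposition~\ref{prop:X},
\begin{equation}\label{eq:codegree}
\mbox{any two fine vertices are joined by a path of two sound edges.}
\end{equation}
Let $X'$ be generated by the sound tetrahedra with four fine vertices. Every vertex lies in $\Theta(m)$ tetrahedra, so $X'$ contains all but $o(nm)$ tetrahedra and all but $o(n)$ vertices of $X$.

The large pieces at the two ends of a sound edge share a tetrahedron, so either both lie in $U$ or neither does. By (\ref{eq:U}), some tetrahedron of $X'$ lies in $U$. By (\ref{eq:codegree}), the large pieces of all fine vertices then lie in $U$.

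If the large piece of $x$ lies in $U$, then the vertex bijections of its tetrahedra all send $x$ to the same vertex $\chi(x)$ of $K$. Let $xy$ be a sound edge with $x$ fine. The map $\varphi$ sends the cycle of tetrahedra around $xy$ injectively to a cycle of tetrahedra around the edge $\chi(x)\chi(y)$, and hence onto all tetrahedra around that edge.

Suppose that $\chi(x)=\chi(x')$ for two different fine vertices, and choose sound edges $xy$ and $x'y$ by (\ref{eq:codegree}). Since $K$ is a simplicial complex, $\chi(x)\chi(y)$ and $\chi(x')\chi(y)$ are the same edge. As $\varphi$ is injective, the edges $xy$ and $x'y$ lie in the same tetrahedra. But the vertex bijection of such a tetrahedron sends $x$ and $x'$ to different vertices, a contradiction. So $\chi$ is injective on the fine vertices, and it embeds $X'$ in $K$.\done

\section{Connected Sums and Minimal $f$-Vectors}\label{sec:sums}

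The following gluing is a variant of the connected sum along vertex stars; cf.\ \cite{GS}.

\begin{lem}\label{lem:double}
Let $D$ be a triangulated disc with $i$ interior and $b$ boundary vertices. If a triangulation $K$ of an orientable $3$-manifold $M$ contains the cone $B=x*D$ as an induced subcomplex, then $M\#-M$ has a triangulation with
$$g_2=2g_2(K)-(i-b+3).$$
\end{lem}

\pf Remove the interior faces of $B$ from $K$. The sphere $\partial B$ is induced in the remaining complex, so the double of this complex along $\partial B$ is a simplicial complex. It triangulates $M\#-M$. The ball $B$ has $i$ interior edges and no interior vertices, and $\partial B$ has $p=i+b+1$ vertices and $3p-6$ edges. So the double has $2f_0(K)-p$ vertices and $2f_1(K)-2i-(3p-6)$ edges. Its $g_2$ is $2g_2(K)-2i+p-4$.\done

\noindent\textbf{Proof of Theorem~\ref{thm:sum}:}
Let $K$ be a $g_2$-irreducible triangulation of $M=M_k$. By Corollary~\ref{cor:cGamma}, (\ref{eq:volc}), and (\ref{eq:waste}),
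\begin{equation}\label{eq:chain}
\frac{\vol(M)}{v_3}\leq c(M)\leq g_2(K)\leq g_2(X)\leq f_3(X)\leq\frac{\vol(M)}{v_3}+O(n\log m).
\end{equation}
Proposition~\ref{prop:vertices} gives $f_0(K)=O(n\log^2m)$. Therefore
$$f_3(K)=g_2(K)+3f_0(K)-10\leq f_3(X)+O(n\log^2m),$$
and Theorem~\ref{thm:stability} applies. Regard $X'$ as a subcomplex of $K$. Only $o(nm)$ tetrahedra of $K$, and hence only $o(nm)$ edges of $K$, are not in $X'$.

For an odd vertex $x$ of $X$ and a flat ball $D$ of radius $\rho$ in $T=\Lk x$, consider $B=x*D$. There are $\Theta(nm)$ such cones. By (L1), two vertices $x+\lambda(u)$ and $x+\lambda(u')$ of $D$ are adjacent in $X$ only if $uu'$ is an edge of $D$. Moreover, again by (L1), a given pair of even vertices determines $\{u,u'\}$ and leaves two choices for $x$. So each such pair lies in $O(1)$ of the cones, and so does each tetrahedron.

For large $k$ there is thus a cone $B\subset X'$ whose vertices span no edge of $K$ outside $X'$. They then span no edge of $K$ outside $B$. Every clique of $B$ is a face of $B$, so $B$ is an induced subcomplex of $K$.

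The disc $D$ has $3\rho(\rho-1)+1$ interior and $6\rho$ boundary vertices. Since $M$ has an orientation-reversing isometry, $M\#-M\cong M\#M$, and Lemma~\ref{lem:double} gives
$$\Gamma(M\#M)\leq2\,\Gamma(M)-(3\rho^2-9\rho+4).$$
The last term equals $4$ for $\rho=3$ and tends to infinity with $\rho$.\done

\noindent\textbf{Proof of Theorem~\ref{thm:fvec}:}
If a triangulation $K$ of $M_k$ minimizes $f_1$, $f_2$, or $f_3$, then $f_3(K)\leq f_1(X)=f_3(X)+n$. By Theorem~\ref{thm:stability}, $K$ has at least $(1-o(1))\,n$ vertices. It therefore suffices to triangulate $M_k$ with $31n/32$ vertices.

Let $I$ be a coset of $A'$ that consists of odd elements, so that $|I|=n/32$. No two vertices of $I$ are adjacent in $X$. For each $x\in I$, replace the star of $x$ by a copy of the ball $Q$, attached via $u\mapsto x+\lambda(u)$. An interior edge $uu'$ of this copy joins $x+\lambda(u)$ and $x+\lambda(u')$. By (L1), these two vertices are not adjacent in $X$. Also by (L1), they could be joined in another copy only by the same edge $uu'$ in the copy at $x+\lambda(u)+\lambda(u')$. But this vertex is not in $I$, by (L4). So no multiple edges arise. Every $3$-cycle of $T$ bounds a triangle of $T$, and so every interior face of $Q$ contains an interior edge. The result is thus a simplicial complex with $n-|I|$ vertices.

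Among the componentwise minimal $f$-vectors of $M_k$ there is one with the least $f_0$ and one with the least $f_3$. We have shown that these differ for all large $k$.\done

\noindent\textbf{Proof of Theorem~\ref{thm:complexity}:}
The first statement is Corollary~\ref{cor:cGamma}. The second is (\ref{eq:chain}), because $n=\Theta(m)$ and $\vol(M_k)=\Theta(m^2)$.\done

Conjecture~11 of \cite{LSS} also singles out the special case of Conjecture~\ref{conj:add} in which one summand is a sphere bundle over the circle. Our results do not decide this case. To save edges while forming a handle, one would identify two cones in the same triangulation. This is prevented in our examples by the many common neighbors in (\ref{eq:codegree}).

\begin{ques}
Is there a $3$-manifold $M$ with $\Gamma(M\#(S^2\!\times\!S^1))<\Gamma(M)+10$?
\end{ques}

Because Lemma~\ref{lem:limit} is a compactness argument, our proof gives no explicit value of $k$.

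\begin{prob}
Find small manifolds for which Conjecture~\ref{conj:add} fails, or which have different minimal $f$-vectors.
\end{prob}

\end{document}
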